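\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{Def}{Definition}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\coker}{coker}
\newcommand{\git}{/\!\!/}
\newcommand{\ee}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HK}{\Hom_{\mathsf{K}}}
\newcommand{\ledeg}{\leq_{\mathrm{deg}}}
\newcommand{\leext}{\leq_{\mathrm{ext}}}
\newcommand{\leform}{\leq_{\mathrm{form}}}

\begin{document}

\title{Degenerations of modules with forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
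We prove a Riedtmann--Zwara theorem for orthogonal, symplectic and unitary modules over an arbitrary finitely generated algebra with involution. It describes the orbit closures of classical groups on representation varieties, over algebraically closed, real and $p$-adic fields, in terms of a single isotropic reduction. We then settle a conjecture of Boos and Cerulli Irelli on representation-directed algebras: symmetric degenerations are generated by isotropic extensions, as predicted, but need not be induced by ordinary degenerations. For split representation-directed algebras with an involution of the second kind we determine the degeneration order completely. Over the real numbers it is given by inertia inequalities.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Riedtmann \cite{riedtmann} and Zwara \cite{zwara2000} translated the inclusion of orbit closures in a module variety into a question about exact sequences. They proved that a finite dimensional module $M$ degenerates to $N$ if and only if there is an exact sequence
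\begin{equation}
\label{eq:RZ}
0 \rightarrow Z \rightarrow Z \oplus M \rightarrow N \rightarrow 0
\end{equation}
of finite dimensional modules. No hypothesis on the representation type is needed. Over a representation-directed algebra more is true. By work of Bongartz \cite{bongartz}, degenerations are generated by extensions and are detected by the dimensions of spaces of homomorphisms.

When the algebra has an involution, one can consider modules with an invariant symmetric, skew-symmetric or Hermitian form. The general linear group is then replaced by a classical group. This setting contains the symmetric quivers of Derksen and Weyman \cite{derksen}, and with them systems of bilinear forms, tuples in classical Lie algebras and multiple flag varieties of classical groups. Over an algebraically closed field the orbits are the traces of the general linear orbits \cite{mwz}, \cite{derksen}. Their closures have been described one family at a time. Nilpotent orbits were treated by Hesselink \cite{hesselink} and, over $\mathbb{R}$, by Djokovi\'c \cite{djokovic}; a recent real example is \cite{nishiyama}. Boos and Cerulli Irelli \cite{bci1} began a module theoretic study. For Dynkin quivers they proved that the symmetric degeneration order agrees both with a symmetric Ext-order and with the ordinary degeneration order, and they conjectured the same for every representation-directed algebra. They also found a representation-finite algebra for which symmetric and ordinary degenerations differ \cite{bci2}. To our knowledge, no analogue of \eqref{eq:RZ} for forms has been available.

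In this paper we give such an analogue. Write $\nabla Z$ for the dual of a module $Z$ and $H(Z) = Z \oplus \nabla Z$ for the hyperbolic module. We prove that $M$ degenerates to $N$, as a module with an $\ee$-symmetric form, if and only if $N$ is the reduction of $M \perp H(Z)$ along an isotropic embedding
\begin{equation}
\label{eq:pencilIntro}
(a,c,s): Z \longrightarrow Z \oplus M \oplus \nabla Z
\end{equation}
whose last component $s$ is $(-\ee)$-symmetric; see Theorem \ref{thm:RZ}. The condition on $s$ says that \eqref{eq:pencilIntro} and the standard inclusion of $Z$ span a pencil of isotropic maps. The theorem holds over every field of characteristic different from two. It describes Zariski closures of orbits over algebraically closed fields, and analytic closures of rational orbits over local fields of characteristic zero; see Theorem \ref{thm:closure}.

We next turn to the conjecture of Boos and Cerulli Irelli, which consists of two equalities of partial orders. The first is true: Theorem \ref{thm:ext} shows that every degeneration to $N$ comes from an isotropic flag as soon as the Ext-quiver of $N$ has no oriented cycle. The second is false: Proposition \ref{prop:counter} gives a counterexample with five vertices. This also answers in the negative the question of \cite{bci1} about representation-finite algebras whose indecomposables are rigid. We do not obtain a numerical criterion for orthogonal or symplectic degenerations to replace the conjectured one.

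Finally, we show that for unitary groups there is such a criterion. A Hermitian matrix $h$ with entries in the algebra can be evaluated on a Hermitian module $M$, giving a Hermitian space $h(M)$. Over a split representation-directed algebra, and for modules of equal dimension, $M$ degenerates to $N$ if and only if $h(N)$ is a subform of $h(M)$ for every $h$; see Theorem \ref{thm:unitary}. This extends Bongartz's theorem to real and $p$-adic unitary groups.

\begin{Rem}
Several of our tools have precedents. Comparing two lattices is the method of Zwara \cite{zwara2000} and Yoshino \cite{yoshino}. The quadratic equation satisfied by \eqref{eq:pencilIntro} has the shape of the Lyapunov equation for $J$-unitary rational matrix functions \cite{alpay}, and of the equations for self-dual monads \cite{donaldson}. The complexes of Section \ref{sec:unitary} combine Riedtmann's use of Auslander--Reiten sequences \cite{riedtmann} with the monads of Kronheimer and Nakajima \cite{kronheimer}. Without forms, the relation between such data and orbit closures is developed in \cite{leclerc} and \cite{cbs}.
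\end{Rem}

\section{Modules with forms}

In this section we fix notation and collect the standard facts that we need. Throughout, $k$ is a field of characteristic different from two, $\ee \in \{\pm 1\}$, and $A$ is a finitely generated $k$-algebra with a $k$-linear anti-involution $b \mapsto b^*$. Modules are finite dimensional left modules. We put $R = k[[t]]$ and $K = k((t))$.

\subsection{Isotropic reduction}
\label{sec:reduction}

The dual of a module $Z$ is $\nabla Z = \Hom_k(Z,k)$, with action $(b\xi)(z) = \xi(b^*z)$.

\begin{Def}
An $\ee$-module is a module $M$ with a non-degenerate $\ee$-symmetric bilinear form such that $\langle bm, m' \rangle = \langle m, b^*m' \rangle$ for all $b \in A$.
\end{Def}

We write $\perp$ for orthogonal sums and $f^{\dagger}$ for the adjoint of a linear map $f$. The hyperbolic module $H(Z) = Z \oplus \nabla Z$ has the form
\[
\langle (z,\xi), (z',\xi') \rangle = \xi(z') + \ee\, \xi'(z).
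\]
A submodule $U \subset M$ is isotropic if $U \subset U^{\perp}$, and then the reduction $M \git U = U^{\perp}/U$ is an $\ee$-module. If $U$ is also a direct summand, then $M \simeq H(U) \perp M \git U$. Reduction can be performed in stages: for isotropic $U \subset U' \subset M$ we have
\begin{equation}
\label{eq:stages}
(M \git U) \git (U'/U) \simeq M \git U'.
\end{equation}
See \cite[Proposition 6.5]{qss}, and \cite[\S 3.4]{young} for the resulting Segal property of isotropic flags.

\begin{Ex}
\hspace{2em}
\begin{enumerate}
\item Let $A = B \times B^{\mathsf{op}}$ with the exchange involution. Every $\ee$-module is of the form $H(M)$ for a $B$-module $M$, and isometries are isomorphisms of $B$-modules. Ordinary modules are thus a special case.
\item Let $A = kQ/I$, where $Q$ has an arrow-reversing involution $\sigma$. Put $e_i^* = e_{\sigma(i)}$ for vertices and $\alpha^* = -\sigma(\alpha)$ for arrows, and assume $I^* = I$. Then $\ee$-modules are the $\ee$-representations of \cite{derksen}, \cite{bci1}.
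\item Suppose that the centre of $A$ contains a quadratic extension $k'$ of $k$ on which $*$ is the conjugation. We then say that $*$ is of the second kind. The form of a $1$-module is the trace of a unique $k'$-valued Hermitian form, and we call such modules Hermitian.
\end{enumerate}
\end{Ex}

We will use the Krull--Schmidt theorem for forms in the following version.

\begin{Prop}[{\cite[\S 3]{qss}}]
\label{prop:KS}
Let $\mathcal{C}$ be a $k$-linear Krull--Schmidt category with finite dimensional morphism spaces and a duality.
\begin{enumerate}
\item Every object with a non-degenerate $\ee$-symmetric form is an orthogonal sum of hyperbolic objects $H(X^n)$, with $X$ indecomposable and not self-dual, and of objects isomorphic to $Y^n$, with $Y$ indecomposable and self-dual.
\item Suppose that $\mathcal{C}$ is $k'$-linear, that the duality is conjugate-linear and that $\End(X)/\rad = k'$ for all indecomposable $X$. Then each self-dual indecomposable $Y$ has a Hermitian form. Once these are fixed, the summand of type $Y$ of a Hermitian object is isometric to $Q_Y \otimes Y$ for a Hermitian space $Q_Y$ over $k'$. A Hermitian object is determined by its underlying object and the spaces $Q_Y$, and it determines them. In particular, orthogonal summands can be cancelled.
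\end{enumerate}
\end{Prop}

\subsection{Degenerations}
\label{sec:degenerations}

Let $\mathcal{O}$ be $R$ or, if $k$ is a local field, the subring of convergent power series. A family over $\mathcal{O}$ is a free $\mathcal{O}$-module $L$ of finite rank with an $\mathcal{O}$-linear action of $A$ and an invariant unimodular $\ee$-symmetric form.

\begin{Def}
An $\ee$-module $M$ degenerates to $N$, written $M \ledeg N$, if there is a family $L$ over $R$ with isometries $L \otimes_R K \simeq M \otimes_k K$ and $L/tL \simeq N$.
\end{Def}

Equivalently, $L$ is an $A$-stable self-dual lattice in $M((t))$. Families can be produced by reduction. Let $E$ be an $\ee$-module and let $\alpha: U \otimes \mathcal{O} \rightarrow E \otimes \mathcal{O}$ be an $A \otimes \mathcal{O}$-linear map which has isotropic image and is injective modulo $t$. The image is then an $\mathcal{O}$-direct summand. Hence the reduction along $\alpha$ is a family, whose special and generic fibres are the reductions along the fibres of $\alpha$.

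\begin{Lem}
\label{lem:rigid}
Let $S \subset A$ be a finite dimensional semisimple subalgebra with $S^* = S$. For every family $L$ over $\mathcal{O}$ there is an $S$-linear isometry $(L/tL) \otimes \mathcal{O} \rightarrow L$ which reduces to the identity.
\end{Lem}

\begin{proof}
An $S$-linear section of $L \rightarrow L/tL$ extends to an isomorphism $(L/tL) \otimes \mathcal{O} \rightarrow L$. The form pulls back to $\langle u-,- \rangle$, where $u$ is $S$-linear, self-adjoint and congruent to $1$ modulo $t$. Now precompose with $u^{-1/2}$, defined by the binomial series.
\end{proof}

\subsection{Representation varieties}
\label{sec:varieties}

Fix $S$ as in Lemma \ref{lem:rigid} and an $\ee$-module $V$ over $S$. Let $\Rep(A,V)$ be the affine $k$-scheme of extensions of $V$ to an $\ee$-module over $A$, and let $G$ be the group of $S$-linear isometries of $V$. The $G(k)$-orbits on $\Rep(A,V)(k)$ are the isometry classes. Taking $S = k$ gives orthogonal and symplectic groups, and $S = k'$ gives unitary groups. For a symmetric quiver, the span of the vertices gives the varieties and groups of \cite{bci1}.

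We call $k$ geometric if it is algebraically closed or a local field of characteristic zero. Sets of $k$-points then carry the Zariski topology in the first case and the analytic topology in the second. A geometric field is large in the sense of Pop, and so has the following two properties \cite[Proposition 1.1]{pop}.
\begin{enumerate}[label=(L\arabic*)]
\item \label{L1} A $k$-scheme of finite type which has a $K$-point has a $k$-point.
\item \label{L2} If a smooth irreducible $k$-variety has a $k$-point, then its $k$-points are Zariski dense.
\end{enumerate}

\section{Isotropic pencils}

\subsection{The Riedtmann--Zwara theorem for forms}

We identify a linear map $s: Z \rightarrow \nabla Z$ with the bilinear form $s(z,z') = s(z)(z')$.

\begin{Def}
An isotropic pencil on an $\ee$-module $M$ is a module $Z$ together with $A$-linear maps $a: Z \rightarrow Z$, $c: Z \rightarrow M$ and $s: Z \rightarrow \nabla Z$ such that
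\begin{enumerate}[label=(\roman*)]
\item $s(z,z') = -\ee\, s(z',z)$,
\item $\langle cz, cz' \rangle = s(az,z') - s(z,az')$, and
\item the map $\alpha = (a,c,s): Z \rightarrow Z \oplus M \oplus \nabla Z = M \perp H(Z)$ is injective.
\end{enumerate}
\end{Def}

Put $\alpha_t = (a-t,c,s)$. Assuming (i), we have
\begin{equation}
\label{eq:isotropy}
\langle \alpha_t z, \alpha_t z' \rangle = s(z,az') - s(az,z') + \langle cz, cz' \rangle .
\end{equation}
So (ii) says that $\alpha$ has isotropic image, and then so does $\alpha_t$ for all $t$. The reduction of the pencil is the $\ee$-module $(M \perp H(Z)) \git \alpha(Z)$.

\begin{Ex}
\hspace{2em}
\begin{enumerate}
\item An isotropic submodule $U \subset M$ gives a pencil with $Z = U$, $a = s = 0$ and $c$ the inclusion. Its reduction is $H(U) \perp M \git U$.
\item For $A = B \times B^{\mathsf{op}}$, an exact sequence \eqref{eq:RZ} of $B$-modules is a pencil on $H(M)$ with $s = 0$ and reduction $H(N)$.
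\end{enumerate}
\end{Ex}

\begin{Thm}
\label{thm:RZ}
For $\ee$-modules $M$ and $N$ the following statements are equivalent:
\begin{enumerate}
\item $M \ledeg N$.
\item $N$ is isometric to the reduction of an isotropic pencil on $M$.
\item $N$ is isometric to the reduction of an isotropic pencil on $M$ in which $a$ is nilpotent.
\end{enumerate}
\end{Thm}

\begin{proof}
Clearly (3) implies (2). Assume (2) and let $L$ be the reduction of $(M \perp H(Z)) \otimes R$ along $\alpha_t$. It is a family with special fibre $N$. Over $K$ the map $a-t$ is invertible. Hence for each $m \in M \otimes K$ there is a unique $\xi_m \in \nabla Z \otimes K$ with
\[
\xi_m((a-t)z) + \langle m, cz \rangle = 0 \qquad \text{for all } z \in Z.
\]
This says that $(0,m,\xi_m)$ is orthogonal to the image of $\alpha_t$. The map $m \mapsto (0,m,\xi_m)$ is $A$-linear and preserves the forms, so it induces an isometric embedding $M \otimes K \rightarrow L \otimes K$. Both sides have the same dimension. This proves (1).

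Assume (1) and regard $L$ as a self-dual lattice in $M((t))$. Put
\[
L_0 = M[[t]], \qquad \Lambda = L + L_0, \qquad Z = \Lambda / L_0.
\]
The module $Z$ is finite dimensional. For $v = \sum_j v_j t^j \in \Lambda$, write $\overline{v}$ for its class in $Z$ and define $\xi_v \in \nabla Z$ by
\[
\xi_v(\overline{v'}) = \sum_{j \geq 1} \langle v_j, v'_{-j} \rangle.
\]
Consider the $A$-linear map
\[
\Phi: \Lambda \rightarrow Z \oplus M \oplus \nabla Z = M \perp H(Z), \qquad v \mapsto (\overline{v}, v_0, \xi_v).
\]
It satisfies
\[
\langle \Phi v, \Phi v' \rangle = \sum_{j \in \mathbb{Z}} \langle v_j, v'_{-j} \rangle,
\]
which is the constant term of $\langle v,v' \rangle \in K$.

The map $\Phi$ is surjective. Indeed, it maps $tL_0$ onto $\nabla Z$, because every non-zero polar part pairs non-trivially with $tL_0$. It maps the constants onto $M$, and its first component is onto $Z$.

An $R$-submodule of $K$ contains only series with zero constant term if and only if it lies in $tR$. It follows that, for a lattice $L' \subset \Lambda$ with dual lattice $L'^{\#}$, the orthogonal of $\Phi(L')$ has preimage $\Lambda \cap tL'^{\#}$. Taking $L' = \Lambda$, whose dual is $L \cap L_0$, gives
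\[
\ker \Phi = t(L \cap L_0).
\]
Taking $L' = tL$ gives $\Phi(tL)^{\perp} = \Phi(L)$. Thus $\Phi(tL)$ is isotropic. Since $\ker \Phi \subset tL$, its reduction is $L/tL \simeq N$.

As $Z = L/(L \cap L_0)$, the formula
\[
\alpha(\overline{v}) = \Phi(tv), \qquad v \in L,
\]
defines an injective $A$-linear map $\alpha = (a,c,s)$ from $Z$ with image $\Phi(tL)$. Here $a$ is multiplication by $t$, which is nilpotent, and
\[
s(\overline{v},\overline{v'}) = \sum_{j \geq 0} \langle v_j, v'_{-j-1} \rangle, \qquad v,v' \in L.
\]
Therefore $s(\overline{v},\overline{v'}) + \ee\, s(\overline{v'},\overline{v})$ is the coefficient of $t^{-1}$ in $\langle v,v' \rangle$. This vanishes because $\langle L,L \rangle \subset R$. So condition (i) holds, and (ii) follows from \eqref{eq:isotropy}. This proves (3).
\end{proof}

\subsection{Orbit closures}

We now pass from lattices to orbits. For algebraically closed fields, the first half of the next proof is the usual valuative criterion \cite{grunewald}.

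\begin{Thm}
\label{thm:closure}
Let $k$ be geometric and let $M,N \in \Rep(A,V)(k)$. Then $N$ lies in the closure of $G(k) \cdot M$ if and only if $N$ is isometric to the reduction of an isotropic pencil on $M$.
\end{Thm}

\begin{proof}
Suppose that $N$ lies in the closure. Choose a projective closure $\overline{G}$ of $G$, and let $\Gamma \subset \overline{G} \times \Rep(A,V)$ be the closure of the graph of $g \mapsto gM$. Then $G$ is open and dense in $\Gamma$, and $\Gamma \rightarrow \Rep(A,V)$ is proper.

We claim that $\Gamma$ has an $R$-point with generic point in $G$ and closed point above $N$. If $k$ is algebraically closed, choose a point above $N$ and normalize a curve through it which meets $G$. If $k$ is local, take a resolution $\widetilde{\Gamma} \rightarrow \Gamma$ which is an isomorphism over $G$. The map $\widetilde{\Gamma}(k) \rightarrow \Rep(A,V)(k)$ is proper, so its image is closed and contains $N$. A point of $\widetilde{\Gamma}(k)$ above $N$ is smooth, and a general formal arc through it is not contained in the complement of $G$. This proves the claim.

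We obtain $g \in G(K)$ such that $gM$ is an $R$-point of $\Rep(A,V)$ with special fibre $N$. Hence $M \ledeg N$, and Theorem \ref{thm:RZ} provides a pencil.

Conversely, suppose that a pencil is given. Let $\mathcal{O}$ be $R$ if $k$ is algebraically closed, and the ring of convergent series if $k$ is local. Reduction along $\alpha_t$ is a family over $\mathcal{O}$ with special fibre $N$. By Lemma \ref{lem:rigid} it is given by an $\mathcal{O}$-point $x(t)$ of $\Rep(A,V)$ with $x(0) = N$. The first part of the proof of Theorem \ref{thm:RZ} shows that $x(t) = g(t)M$, where $g(t)$ is a point of $G$ over the fraction field of $\mathcal{O}$. If $k$ is algebraically closed, every polynomial which vanishes on the orbit therefore vanishes on $x(t)$, and so at $N$. If $k$ is local, $g(t)$ converges for small $t \neq 0$, and $g(t)M$ tends to $N$ as $t \rightarrow 0$.
\end{proof}

\begin{Ex}
Pencils with $a = s = 0$ do not suffice, even when iterated. Let $A = \mathbb{C}[x]$ with $x^* = -x$ and $\ee = 1$. In $\mathfrak{so}_8$ the nilpotent orbit of Jordan type $(7,1)$ degenerates to that of type $(5,3)$ \cite{hesselink}. The latter module has no non-zero hyperbolic summand.
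\end{Ex}

\section{Representation-directed algebras}

A finite dimensional algebra is representation-directed if it has finitely many indecomposable modules and there is no cycle of non-zero non-isomorphisms between them. In this section $k$ is geometric.

\subsection{The symmetric Ext-order}

Following \cite{bci1}, let $\leext$ be the transitive relation generated by
\[
M \leext H(U) \perp M \git U, \qquad U \subset M \text{ isotropic}.
\]
It implies $\ledeg$, for instance by Theorems \ref{thm:RZ} and \ref{thm:closure}. The Ext-quiver of a module $N$ has as vertices the isomorphism classes of indecomposable summands of $N$, and has an arrow $X \rightarrow X'$ whenever $\Ext^1_A(X,X') \neq 0$.

\begin{Thm}
\label{thm:ext}
Suppose that $M \ledeg N$ and that the Ext-quiver of $N$ has no loops or oriented cycles. Then $M$ has a flag of isotropic submodules $0 = U_{r+1} \subset U_r \subset \cdots \subset U_1$ such that
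\[
N \simeq M \git U_1 \perp H(U_1/U_2) \perp \cdots \perp H(U_r/U_{r+1}),
\]
and $M \leext N$. In particular, $\leext$ and $\ledeg$ coincide over every representation-directed algebra with involution.
\end{Thm}

\begin{proof}
Choose an integer valued function $\ell$ on the vertices of the Ext-quiver which increases strictly along arrows. Since $\nabla$ reverses arrows, so does the function $w(X) = \ell(X) - \ell(\nabla X)$ increase strictly, and $w(\nabla X) = -w(X)$. By Proposition \ref{prop:KS} there is a grading $N = \bigoplus_{i \in \mathbb{Z}} N_i$ by submodules such that the form pairs $N_i$ only with $N_{-i}$, and
\begin{equation}
\label{eq:extVanish}
\Ext^1_A(N_i,N_{i'}) = 0 \qquad \text{for } i' \leq i.
\end{equation}
The induced grading of $\End_k(N)$ is preserved by $\dagger$.

By Lemma \ref{lem:rigid} with $S = k$, a family from $M$ to $N$ is the space $N \otimes R$ with an action $x(b) = \sum_j x_j(b)t^j$, where $x_0$ is the action on $N$. We claim that, after conjugation by an isometry, all $x_j$ with $j \geq 1$ take values in positive degrees.

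Suppose that this holds for $x_1, \dots, x_{j-1}$, and let $y$ be the part of $x_j$ of non-positive degree. Comparing coefficients of $t^j$ in $x(bb') = x(b)x(b')$ gives
\[
y(bb') = x_0(b)y(b') + y(b)x_0(b').
\]
By \eqref{eq:extVanish} this derivation is inner, say $y(b) = [\gamma,x_0(b)]$. Since $y(b)^{\dagger} = y(b^*)$, the same equation holds for $-\gamma^{\dagger}$. After averaging we may assume that $\gamma^{\dagger} = -\gamma$. Then
\[
g_j = (1 - t^j\gamma/2)(1 + t^j\gamma/2)^{-1}
\]
is an isometry. Conjugation by $g_j$ fixes $x_0, \dots, x_{j-1}$ and replaces $x_j$ by $x_j - y$. The product of the $g_j$ converges $t$-adically, which proves the claim.

Consider the $k$-scheme of isometries of bilinear spaces $g: M \rightarrow N$ such that $g\, b_M\, g^{-1} - x_0(b)$ has only components of positive degree for all $b \in A$. Here $b_M$ is the action of $b$ on $M$. We have shown that this scheme has a $K$-point. By \ref{L1} it has a $k$-point $g$. The subspaces
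\[
U_i = g^{-1}\Big( \bigoplus_{i' \geq i} N_{i'} \Big), \qquad i \geq 1,
\]
are isotropic submodules of $M$ with $U_i/U_{i+1} \simeq N_i$ and $M \git U_1 \simeq N_0$. This is the required flag. Applying \eqref{eq:stages} to $U_r, U_{r-1}, \dots, U_1$ in turn gives $M \leext N$.

Finally, a non-split extension of $X$ by $X'$ gives a path of non-zero non-isomorphisms from $X'$ to $X$. So the hypothesis on $N$ always holds over a representation-directed algebra.
\end{proof}

\subsection{A degeneration which is not induced}
\label{sec:counter}

Let $Q$ be the quiver with vertices $1,2,0,1',2'$ and arrows
\[
\alpha_i: i \rightarrow 0, \qquad \alpha_i': 0 \rightarrow i', \qquad i = 1,2.
\]
Let $\sigma$ fix $0$ and exchange primed and unprimed symbols. Put $A = \mathbb{C}Q/(\alpha_1'\alpha_1, \alpha_2'\alpha_2)$. The following example rests on the familiar fact that a split quadratic space has two families of Lagrangians.

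\begin{Prop}
\label{prop:counter}
The algebra $A$ is representation-directed. It has orthogonal representations $M$ and $N$, of the same dimension vector, such that $M$ degenerates to $N$ as a module but not as an orthogonal representation.
\end{Prop}

\begin{proof}
Since $A$ is a string algebra whose quiver is a tree, its indecomposables are thin string modules, and there are finitely many of them \cite{butler}. Those which vanish at $0$ are simple projective or simple injective, and so lie on no cycle. A non-zero map $X \rightarrow X'$ between two of the others is non-zero at $0$. Hence each source of $Q$ in the support of $X$ lies in that of $X'$, and each sink of $Q$ in the support of $X'$ lies in that of $X$. The number of sources minus the number of sinks in the support therefore increases strictly along non-zero non-isomorphisms. So $A$ is representation-directed.

Take dimension two at $0$ and dimension one elsewhere. A module is then a tuple $(x_1,x_2,y_1,y_2)$ with $x_i \in \mathbb{C}^2$, $y_i \in (\mathbb{C}^2)^*$ and $y_i(x_i) = 0$. Give $\mathbb{C}^2$ the symmetric form with isotropic basis $e,f$ and $\langle e,f \rangle = 1$. An orthogonal representation is a pair $(x_1,x_2)$ of isotropic vectors, with $y_i = -\langle x_i,- \rangle$. Let
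\[
M = (e,f), \qquad N = (e,e).
\]
The orbit of $M$ under $\mathbb{C}^{\times} \times \mathbb{C}^{\times} \times \mathsf{O}_2$ lies in the closed set $(\mathbb{C}e \times \mathbb{C}f) \cup (\mathbb{C}f \times \mathbb{C}e)$, which does not contain $N$. On the other hand, in terms of the dual basis $e^*,f^*$, the module
\[
(e,\; e + tf,\; -f^*,\; -f^* + te^*)
\]
is isomorphic to $M$ for $t \neq 0$ and is equal to $N$ for $t = 0$.
\end{proof}

\section{Applications to unitary groups}
\label{sec:unitary}

In this section $k$ is a local field of characteristic zero and $*$ is of the second kind with respect to $k'/k$. We assume that $A$ is representation-directed and split, meaning that $\End_A(X) = k'$ for every indecomposable $X$. Splitness is automatic for $k = \mathbb{R}$. Dimensions are taken over $k'$, and $[Q]$ is the class of a Hermitian space $Q$ in the Witt ring $W$ of $k'/k$. We use basic Auslander--Reiten theory as in \cite{ars}.

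\subsection{The subform order}

Let $h = (h_{ij})$ be an $r \times r$ matrix over $A$ with $h_{ij}^* = h_{ji}$. For a Hermitian module $M$, let $h(M)$ be the quotient by its radical of the Hermitian form $\sum_{i,j} \langle h_{ij}m_j, m'_i \rangle$ on $M^r$.

\begin{Def}
We write $M \leform N$ if $\dim M = \dim N$ and $h(N)$ embeds isometrically in $h(M)$ for every Hermitian matrix $h$ over $A$.
\end{Def}

For $k = \mathbb{R}$ this says that the numbers of positive and of negative squares of $h(N)$ are at most those of $h(M)$.

\begin{Thm}
\label{thm:unitary}
For Hermitian modules $M$ and $N$ the relations $M \leext N$, $M \ledeg N$ and $M \leform N$ are equivalent.
\end{Thm}

The first two relations agree by Theorem \ref{thm:ext}. One further implication is easy.

\begin{Lem}
\label{lem:necessary}
If $M \ledeg N$, then $M \leform N$.
\end{Lem}

\begin{proof}
Let $L$ be a family from $M$ to $N$. Lift a complement of the radical of $h$ in $N^r$ to a free $k'[[t]]$-submodule of $L^r$. The restriction of $h$ to it is unimodular, and so is isometric to $h(N) \otimes R$ by Lemma \ref{lem:rigid}. Thus $h(N) \otimes K$ embeds in $h(M) \otimes K$. Now apply \ref{L1}.
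\end{proof}

For the converse we build a self-dual complex with cohomology $N$ out of Auslander--Reiten sequences, and deform its differential until the cohomology becomes $M$.

\subsection{Hermitian Auslander--Reiten complexes}

For a non-projective indecomposable $X$, let
\[
\E_X = (\tau X \rightarrow E_X \rightarrow X)
\]
be the Auslander--Reiten sequence, placed in degrees $-1,0,1$. Its dual is $\E_{X^{\vee}}$, where $X^{\vee} = \nabla \tau X$. By a Hermitian complex we mean a Hermitian module $C^{-1} \oplus C^0 \oplus C^1$ whose form pairs $C^i$ only with $C^{-i}$, together with a self-adjoint differential. Its middle cohomology is the reduction of $C^0$ along the image of $C^{-1}$.

Directedness gives $\Hom_A(E_X,\tau X) = 0$, so the complex $\E_X$ has endomorphism ring $k'$. If $X \simeq X^{\vee}$, it is therefore a Hermitian complex for a form which is unique up to $k^{\times}$. In that case $\tau X$ is a Lagrangian of $E_X$, and $E_X \ledeg H(\tau X)$.

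For an indecomposable $Y$, let
\[
m_Y(M) = \Hom_A(Y,M)/\rad(Y,M)
\]
be the multiplicity space of $Y$ in $M$. Fix a Hermitian form on each self-dual $Y$. If $M$ is Hermitian, then the form $(f,g) \mapsto g^{\dagger}f \in \End_A(Y) = k'$ on $\Hom_A(Y,M)$ has radical $\rad(Y,M)$. It makes $m_Y(M)$ into the Hermitian space $Q_Y$ of Proposition \ref{prop:KS}.

\begin{Lem}
\label{lem:complex}
Assume that $M \leform N$ and put $\delta(X) = \dim \Hom_A(X,N) - \dim \Hom_A(X,M)$. Then $\delta \geq 0$, and there is a Hermitian complex
\[
C = N \perp \underset{X \simeq X^{\vee}}{\perp} Q_X \otimes \E_X \perp \underset{\{X,X^{\vee}\},\; X \not\simeq X^{\vee}}{\perp} H\big(\E_X^{\delta(X)}\big),
\]
with $Q_X$ a Hermitian space of dimension $\delta(X)$, such that $C^0 \simeq M \perp H(C^{-1})$ as Hermitian modules.
\end{Lem}

\begin{proof}
For any matrix $\rho$ over $A$, the Hermitian matrix $\left(\begin{smallmatrix} 0 & \rho^* \\ \rho & 0 \end{smallmatrix}\right)$ shows that the rank of $\rho$ on $N$ is at most its rank on $M$. Hence $\delta \geq 0$. Since $\delta(A) = 0$, the function $\delta$ vanishes on projectives. As in \cite{riedtmann}, there is an isomorphism of modules
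\begin{equation}
\label{eq:riedtmann}
N \oplus \bigoplus_X E_X^{\delta(X)} \simeq M \oplus \bigoplus_X (X \oplus \tau X)^{\delta(X)},
\end{equation}
because $\dim \Hom_A(X',-)$ takes the same value on both sides for every $X'$. The same evaluation shows that the exponents in such a relation are unique. Applying $\nabla$ therefore gives $\delta(X^{\vee}) = \delta(X)$. By Proposition \ref{prop:KS}, it remains to choose the $Q_X$ so that, for every self-dual indecomposable $Y$,
\begin{equation}
\label{eq:witt}
[m_Y(M)] - [m_Y(N)] = \sum_{X \simeq X^{\vee}} [Q_X]\,[m_Y(E_X)].
\end{equation}

The morphisms between projective modules form a Krull--Schmidt category. Its indecomposables are $0 \rightarrow P$, $P \rightarrow 0$ and $P \xrightarrow{\sim} P$, for $P$ indecomposable projective, and the minimal presentations $p_X$ of the non-projective indecomposables $X$. Each has residue field $k'$. The functor $\Hom_A(-,A)$, twisted by $*$, is a duality on this category. It exchanges the first two types and sends $p_X$ to $p_{X^{\vee}}$.

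The Hermitian objects of this category are the self-dual morphisms $h$, that is, the possibly degenerate Hermitian forms on projective modules; compare \cite{bayer}. Such a form becomes a Hermitian matrix after adding a zero form, so $h(M)$ is defined, and
\[
\dim h(M) - \dim h(N) = \delta(\coker h).
\]
For each $X \simeq X^{\vee}$ fix a self-dual morphism $h_X$ isomorphic to $p_X$, and define $Q_X$ by
\[
h_X(M) \simeq h_X(N) \perp Q_X.
\]
Then $\dim Q_X = \delta(X)$.

By Proposition \ref{prop:KS}, every $h$ is an orthogonal sum of a hyperbolic object, an invertible form and scalar multiples of the $h_X$. A hyperbolic object takes the value zero in $W$ on every module. An invertible form takes isometric values on $M$ and $N$, since one embeds in the other and the dimensions agree. Consequently
\begin{equation}
\label{eq:universal}
[h(M)] - [h(N)] = \sum_{X \simeq X^{\vee}} c_X(h)\,[Q_X],
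\end{equation}
where the coefficients $c_X(h) \in W$ do not depend on the pair $M \leform N$.

Let $Y$ be self-dual and indecomposable. Choose generators $y_1, \dots, y_r$ of $Y$ with $\langle y_1,y_1 \rangle = \lambda \neq 0$, and a matrix $\rho$ of relations among them. Then $\Hom_A(Y,M)$ is the kernel of $\rho$ on $M^r$. With $E_{11}$ the elementary matrix, put
\[
q_Y = \begin{pmatrix} \lambda^{-1}E_{11} & \rho^* \\ \rho & 0 \end{pmatrix}.
\]
The second block of coordinates is isotropic for $q_Y$. Reducing along it shows that $q_Y(M)$ is Witt equivalent to the form $\lambda^{-1}\langle fy_1, gy_1 \rangle = g^{\dagger}f$ on $\Hom_A(Y,M)$, modulo its radical. Thus $[q_Y(M)] = [m_Y(M)]$ for every Hermitian module $M$.

To find $c_X(q_Y)$, apply \eqref{eq:universal} to the pair $E_X \leform H(\tau X)$ given by Lemma \ref{lem:necessary}. For this pair $\delta$ is the indicator function of $X$, so the space $Q_X$ is a line. Scale the form on $\E_X$ so that this line is $\langle 1 \rangle$. Then $c_X(q_Y) = [m_Y(E_X)]$, and \eqref{eq:witt} is the case $h = q_Y$ of \eqref{eq:universal}.
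\end{proof}

\subsection{Triangular differentials}

Keep the complex $C$ of Lemma \ref{lem:complex} and denote its differential by $d_0$. Write $\mathsf{K}$ for the bounded homotopy category of modules. The defining property of $\E_X$ says that $\Hom_A(-,\E_X)$ resolves $\Hom_A(-,X)/\rad$, and that $\Hom_A(\E_X,-)$ resolves $m_{\tau X}$. Hence, for every bounded complex $F$,
\begin{equation}
\label{eq:homs}
\HK(\E_X,F[i]) \simeq H^{i-1}(m_{\tau X}(F)), \qquad \HK(F,\E_X[i]) \simeq H^{1-i}(m_X(F))^*.
\end{equation}
Both isomorphisms are obtained by passing to multiplicity spaces.

A block is an indecomposable module, placed in degree zero, or a complex $\E_X$. Choose an integer valued function $\ell$ on indecomposables which increases strictly along non-zero non-isomorphisms. The function $w(Y) = \ell(Y) - \ell(\nabla Y)$ has the same property. Define the weights of blocks by
\[
\wt(Y) = 2w(Y), \qquad \wt(\E_X) = w(\tau X) + w(X).
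\]
Duality changes the sign of the weight. If a block $B$ has $Y$ as a summand in degree zero, then
\begin{equation}
\label{eq:between}
\wt(\E_Y) < \wt(B) < \wt(\E_{\tau^{-1}Y}),
\end{equation}
each inequality holding whenever the complex in it exists. This is clear for $B = Y$. For $B = \E_X$ it follows from the irreducible maps $\tau Y \rightarrow \tau X \rightarrow Y \rightarrow X \rightarrow \tau^{-1}Y$. By \eqref{eq:homs} and \eqref{eq:between}, any two blocks satisfy
\begin{equation}
\label{eq:directed}
\HK(B,B'[1]) \neq 0 \quad \Longrightarrow \quad \wt(B') < \wt(B).
\end{equation}

By Proposition \ref{prop:KS} we can decompose $C$ into layers,
\[
C = C_{-r} \oplus \cdots \oplus C_r,
\]
as follows. The layer $C_0$ is the sum of the self-dual blocks. Every other layer consists of all copies of one block, the form pairs $C_j$ only with $C_{-j}$, and the weights increase weakly with $j$. A differential $d$ on $C$ is called triangular if $d - d_0$ maps each layer to the sum of the lower layers. It is called split if $m_Y(C,d)$ has cohomology only in degree zero for every $Y$. Equivalently, $C^{-1} \rightarrow C^0$ is a split monomorphism and $C^0 \rightarrow C^1$ is a split epimorphism.

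We first look for a split differential without asking that it be self-adjoint. Let $\Omega$ be an algebraic closure of $k'$.

\begin{Lem}
\label{lem:exists}
The graded module $C \otimes_{k'} \Omega$ has a split triangular differential.
\end{Lem}

\begin{proof}
Every module over $A \otimes_{k'} \Omega$ is defined over a finite separable extension of $k'$, and so is a summand of a module extended from $A$. As $A$ is split, extension of scalars therefore identifies the indecomposables and the Auslander--Reiten sequences of the two algebras. We work over $\Omega$ and ignore the forms.

Since $\delta \geq 0$, the module $M$ degenerates to $N$; over an algebraically closed field this holds for every representation-finite algebra \cite{zwara1999}. Apply Theorem \ref{thm:ext} to ordinary modules, as in the first example of Section \ref{sec:reduction}. It gives a filtration of $M$ whose subquotients have direct sum $N$.

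Let $F = (U \rightarrow E \rightarrow U')$ be a short exact sequence, placed in degrees $-1,0,1$. Its stupid filtration shows that $E$ is an iterated extension in $\mathsf{K}$ of $U$, $F$ and $U'$. The Yoneda functor identifies $\mathsf{K}$ with the bounded derived category of the Auslander algebra. It sends $F[1]$ to the cokernel of $\Hom(-,E) \rightarrow \Hom(-,U')$, and $\E_X[1]$ to the simple functor at $X$. So $F$ is an iterated extension of the complexes $\E_X$, each occurring $\dim \Hom(X,U \oplus U') - \dim \Hom(X,E)$ times.

Applying this to each step of the filtration, we find that $M$ is an iterated extension of the indecomposable summands of $N$ and of $\delta(X)$ copies of each $\E_X$. These are exactly the blocks of $C$. By \eqref{eq:directed}, the extension between two adjacent factors splits if they are out of order or belong to the same layer. We can therefore rearrange the factors so that $M$ is an iterated extension of $C_{-r}, \dots, C_r$, in this order. Representing each extension by a mapping cone gives a triangular differential $d$ for which $(C,d)$ is homotopy equivalent to $M$. Such a differential is split.
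\end{proof}

The next result is where we use that the involution is of the second kind.

\begin{Prop}
\label{prop:rational}
The graded module $C$ has a split triangular differential which is self-adjoint.
\end{Prop}

\begin{proof}
Put $C_{[j]} = C_{-j} \oplus \cdots \oplus C_j$. Let $\mathcal{D}_j$ be the $k$-scheme of self-adjoint triangular differentials on $C_{[j]}$. Since $\dagger$ is conjugate-linear, the base change of $\mathcal{D}_j$ to $k'$ is the scheme of all triangular differentials. Let $\mathcal{S}_j \subset \mathcal{D}_j(\Omega)$ be the set of truncations of split elements of $\mathcal{D}_r(\Omega)$. It is non-empty by Lemma \ref{lem:exists}.

We construct by induction an open $k$-subscheme $\mathcal{U}_j \subset \mathcal{D}_j$ which is smooth and geometrically irreducible, contains $\mathcal{S}_j$ and has a $k$-point. This suffices. Indeed, the split differentials then form a non-empty open subset of $\mathcal{U}_r$, which has a $k$-point by \ref{L2}.

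The scheme $\mathcal{U}_0 = \mathcal{D}_0$ is a point. Let $j \geq 1$ and write $C' = C_{[j-1]}$. An extension to $C_{[j]}$ of a differential on $C'$ consists of maps of degree one,
\[
u: C_j \rightarrow C', \qquad u': C' \rightarrow C_{-j}, \qquad v: C_j \rightarrow C_{-j},
\]
which satisfy
\begin{equation}
\label{eq:MC}
Du = 0, \qquad Du' = 0, \qquad Dv + u'u = 0.
\end{equation}
Here $D$ is the differential of the relevant Hom-complex. These complexes vanish above degree two. The involution $\dagger$ exchanges $u$ and $u'$, and all constructions below are compatible with it, hence are defined over $k$.

Let $\mathcal{U}' \subset \mathcal{U}_{j-1}$ be the open subset on which
\[
\HK(C_j,C'[2]) = 0 = \HK(C',C_{-j}[2]).
\]
We claim that $\mathcal{U}'$ contains $\mathcal{S}_{j-1}$. By duality it is enough to treat the first group. It vanishes for reasons of degree if $C_j$ is a module. Otherwise $C_j = \E_X^n$, and by \eqref{eq:homs} the group is $H^1(m_Y(C'))^n$ with $Y = \tau X$. The only block containing $Y$ in degree one is $\E_Y$. If $\E_Y$ does not occur in $C'$, the group is zero. If it does, then by \eqref{eq:between} so does every block of $C$ which contains $Y$ in degree zero. The map $m_Y(C'^{\,0}) \rightarrow m_Y(C'^{\,1})$ is then the map $m_Y(C^0) \rightarrow m_Y(C^1)$, which is surjective for a split differential. This proves the claim.

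In particular $\mathcal{U}'$ is non-empty, and it has a $k$-point by \ref{L2}. Over $\mathcal{U}'$ the maps $D$ in the first two equations of \eqref{eq:MC} are surjective, so their solutions $(u,u')$ form a vector bundle. The third equation can be solved if and only if the class of $u'u$ in $\HK(C_j,C_{-j}[2])$ vanishes. Its solutions then form a torsor under a fixed vector space. There are two cases.

Suppose first that $\HK(C_j,C_{-j}[2]) = 0$. Let $\mathcal{U}_j$ be the preimage of $\mathcal{U}'$. It is an iterated affine bundle over $\mathcal{U}'$, and so has all the required properties.

Suppose instead that this group is non-zero. By \eqref{eq:homs} we have $C_j = \E_X^n$ and $C_{-j} = \E_Y^n$ with $Y = \tau X$. Since these layers are dual, $Y$ is self-dual. By \eqref{eq:between}, the complex $m_Y(C')$ is the space $T = m_Y(C^0)$ placed in degree zero. The complex $m_Y(C)$ is
\[
k'^{\,n} \xrightarrow{\;m_Y(u)\;} T \xrightarrow{\;m_Y(u')\;} k'^{\,n}.
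\]
By \eqref{eq:homs}, the map $(u,u') \mapsto (m_Y(u),m_Y(u'))$ is a surjection of vector bundles over $\mathcal{U}'$, and the class of $u'u$ is $m_Y(u')\,m_Y(u)$.

Let $\mathcal{F}$ be the variety of pairs consisting of an injection $k'^{\,n} \rightarrow T$ and a surjection $T \rightarrow k'^{\,n}$ with zero composition. Over $\Omega$ it is homogeneous under $\mathsf{GL}(T)$, so it is smooth and geometrically irreducible. Its $k$-points are the isotropic embeddings of $k'^{\,n}$ in the Hermitian space $T$. These exist, because Lemma \ref{lem:complex} gives
\[
T \simeq m_Y(M) \perp m_Y(H(C^{-1})),
\]
and the second summand is hyperbolic of dimension $2n$. Let $\mathcal{U}_j$ be the open subset of the preimage of $\mathcal{U}'$ on which $m_Y(u)$ is injective and $m_Y(u')$ is surjective. It contains $\mathcal{S}_j$ and is an iterated affine bundle over $\mathcal{U}' \times \mathcal{F}$. This completes the induction.
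\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unitary}]
It remains to show that $M \leform N$ implies $M \ledeg N$. Let $d$ be as in Proposition \ref{prop:rational} and let $M'$ be the cohomology of $(C,d)$. The image of $C^{-1}$ is an isotropic direct summand of $C^0$, so that $C^0 \simeq M' \perp H(C^{-1})$. Lemma \ref{lem:complex} and cancellation give $M' \simeq M$.

Let $g(t)$ be the isometry of $C \otimes K$ which acts on $C_j$ by $t^{-j}$. Since $d$ is triangular, $d_t = g(t)\,d\,g(t)^{-1}$ is polynomial in $t$ and equals $d_0$ at $t = 0$. The map $d_t: C^{-1} \otimes R \rightarrow C^0 \otimes R$ has isotropic image and is injective modulo $t$. Reduction along it is a family with generic fibre $M \otimes K$ and special fibre $N$.
\end{proof}

\begin{Rem}
Theorem \ref{thm:unitary} is a finite criterion. By the decomposition in the proof of Lemma \ref{lem:complex}, it is enough to test the indecomposable Hermitian forms on projective modules, and up to scalars there are finitely many. The hyperbolic ones give Bongartz's inequalities $\delta \geq 0$.
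\end{Rem}

\begin{Ex}
\hspace{2em}
\begin{enumerate}
\item For the equioriented quiver of type $A_{2n+1}$, a Hermitian module is a chain of maps $U_1 \rightarrow \cdots \rightarrow U_n \rightarrow V$ into a Hermitian space. Restricting to injective maps, Theorem \ref{thm:unitary} gives the closure order of the orbits of a real or $p$-adic unitary group on the partial flag varieties of $V$.
\item Give the algebra of Section \ref{sec:counter} the conjugate-linear involution. The isotropic lines in a Hermitian plane of signature $(1,1)$ form a circle, so the degeneration from $M$ to $N$ now exists. In the proof of Proposition \ref{prop:rational} this circle arises from $\mathcal{F}(\mathbb{R})$, and it is Zariski dense. In the orthogonal case it is replaced by two points.
\end{enumerate}
\end{Ex}

\end{document}
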